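# Distributional transformations without sign-change conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döbler proved that if a biasing function $B$ has $m$ sign changes, then, apart from a degenerate case, $E[B(X)(F-LF)(X)]=\alpha E[F^{(m)}(Y)]$ for some random variable $Y$, where $LF$ interpolates $F$ at the sign changes. For arbitrary $B$, we give a necessary and sufficient condition for this identity to hold with some choice of $m$ nodes. If $m\ge3$ and $E[B(X)]\ne0$, the only obstruction lies in the tails, and $B$ may have infinitely many sign changes. We also solve the existence problem for arbitrary local corrections and for random nodes, which settles Döbler's question about parity. Finally, we extend the transformation to $\mathbb R^d$.

## 1. Introduction

Let $m\ge1$, let $X$ be a real random variable, and let $B$ be a Borel function. Throughout we assume
$$E\big[|B(X)|(1+|X|^m)\big]<\infty,\qquad P(B(X)\neq0)>0, \tag{1}$$
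and we write $T(F)=E[B(X)F(X)]$. Let $\Pi_k$ be the polynomials of degree at most $k$, with $\Pi_k=\{0\}$ for $k<0$. Let $\mathcal C^m$ be the $C^m$ functions with bounded $m$-th derivative.

For a set $\mathbf x$ of $m$ distinct real nodes, let $L_{\mathbf x}F\in\Pi_{m-1}$ be the Lagrange interpolant of $F$. We call $\mathbf x$ **admissible** if there are $\alpha>0$ and a random variable $Y$ such that
$$E\big[B(X)\,(F-L_{\mathbf x}F)(X)\big]=\alpha\,E\big[F^{(m)}(Y)\big]\qquad\text{for all }F\in\mathcal C^m. \tag{2}$$
The zero-bias and equilibrium transformations of Stein's method are examples.

### 1.1 Known results

Say that $B$ has $k$ sign changes at $\xi_1<\dots<\xi_k$ if $B(x)\prod_i(x-\xi_i)\ge0$ on $\mathbb R$.

Goldstein and Reinert [GR1, Theorem 2.1] proved (2) when $B$ has $m$ sign changes, $T$ vanishes on $\Pi_{m-1}$, and $T(x^m)>0$.

Döbler [D, Theorem 2.1] removed these orthogonality relations. If $B$ has $m$ sign changes and $T(\prod_i(x-\xi_i))\ne0$, then the sign changes form an admissible set. He also treated $k<m$ sign changes with $k\equiv m\pmod 2$, using a correction that involves derivatives of $F$ [D, Theorem 2.7]. In [D, Remark 2.9(e)] he asked whether some correction can overcome the parity restriction, already for $m=1$ and $B=1$.

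To my knowledge, these remain the most general existence theorems for (2). Betsch and Ebner [BE] and Shevtsova and Tselishchev [ST] avoid sign or support restrictions for first-order transforms, but their transforms need not be probability distributions.

For *prescribed* nodes, (2) amounts to nonnegativity of a Peano kernel. This principle is classical; see [KS, Chapter XI] and [DLS]. We recall it in Lemma 7. It does not say whether suitable nodes exist, which is the question answered here.

### 1.2 New results

Define
$$\varphi_t(x)=\frac{(x-t)^{m-1}}{(m-1)!}\mathbf 1_{\{x>t\}},\qquad 
\psi_t(x)=-\frac{(x-t)^{m-1}}{(m-1)!}\mathbf 1_{\{x\le t\}},$$
and put $S_+(t)=T(\varphi_t)$ and $S_-(t)=T(\psi_t)$. We use three conditions, none of which involves nodes.

- **(Tail)** For some $A>0$, we have $S_+\ge0$ on $(A,\infty)$ and $S_-\ge0$ on $(-\infty,-A)$.
- **(Mom)** We have $m\ge2$, and either $T(x^j)\neq0$ for some $0\le j\le m-3$, or $T(x^{m-2})<0$.
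- **(Pos)** We have $S_+\ge0$ on $\mathbb R$, or $S_-\ge0$ on $\mathbb R$.

**Theorem 1.** *An admissible set exists if and only if (Tail) holds and at least one of (Mom), (Pos) holds. For each admissible set, the law of $Y$ is unique and absolutely continuous.*

*Under (Tail) and (Mom), the nodes can be chosen as follows. There are distinct reals $z_1,\dots,z_{m-2}$ such that $q(x)=\prod_i(x-z_i)$ satisfies $\kappa:=-T(q)>0$. Take $A\ge\max_i|z_i|$ as in (Tail), and put $M=E[|B(X)q(X)|(|X|+2A)]$. Then*
$$\{z_1,\dots,z_{m-2},-R,R\}\quad\text{is admissible for every }R>5(m-1)M/\kappa. \tag{3}$$

Condition (Tail) holds if $X$ is bounded, or if $x^mB(x)\ge0$ for large $|x|$. This gives the following consequence.

**Corollary 2.** *Let $m\ge3$ and $E[B(X)]\ne0$. If $X$ is bounded, or if $x^mB(x)\ge0$ for large $|x|$, then (2) holds for suitable nodes, whatever the number of sign changes of $B$.*

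The nodes in (3) depend on the law of $X$. Such dependence is unavoidable outside Döbler's hypotheses (Section 7). However, for fixed $q$ and $A$, one node set serves all laws with a common bound on $M/\kappa$.

The next theorem shows that (Tail) is the exact condition when any local correction is allowed.

**Theorem 3.** *The following are equivalent.*

1. *(Tail) holds.*
2. *There are a compact interval $I$, numbers $c_F$ depending only on $F|_I$ (not necessarily linearly), $\alpha>0$ and $Y$ such that $T(F)-c_F=\alpha E[F^{(m)}(Y)]$ for all $F\in\mathcal C^m$.*
3. *Statement 2 holds with $c_F=\sum_{i=0}^m w_iF(x_i)$ for some real nodes and weights.*

*In statement 3, one may prescribe any $x_0<\dots<x_m$ with $x_0<-A$ and $x_m>A$, where $A$ is as in (Tail).*

Randomizing the nodes removes the tail condition. Write $E_{\mathbf x}$ for expectation over a random node set $\mathbf x$. We call a random set admissible if, for all $F\in\mathcal C^m$, we have $E_{\mathbf x}|T(L_{\mathbf x}F)|<\infty$ and (2) holds with left side $E_{\mathbf x}T(F-L_{\mathbf x}F)$.

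**Theorem 4.** *An admissible random set exists if and only if (Mom) holds or there is $\theta\in[0,1]$ with*
$$S_\theta:=\theta S_++(1-\theta)S_-\ge0\quad\text{on }\mathbb R.$$

**Corollary 5 (parity).** *Suppose that $B$ has $k<m$ sign changes.*

1. *An admissible random set always exists.*
2. *If $m-k$ is even, an admissible deterministic set exists.*
3. *If $m-k$ is odd, an admissible deterministic set exists if and only if $B(X)\mathbf 1_{\{X<a\}}=0$ almost surely for some $a\in\mathbb R$. Otherwise no local correction as in Theorem 3 works.*

Döbler's question is whether every integrable $X$ satisfies $E[f(X)]-c_f=\beta E[f'(Y)]$ for suitable $c_f$, $\beta>0$ and $Y$. With no restriction on $c_f$ the answer is trivially yes: take $c_f=E[f(X-1)]$. For local corrections, which include all those in [D], the answer is yes exactly when $X$ is bounded below.

Finally, let $X$ take values in $\mathbb R^d$, let $|x|$ be the maximum norm, and keep assumption (1). Now $\Pi_k$ refers to total degree, and $\mathcal C^m$ consists of the $C^m$ functions with bounded partial derivatives of order $m$. Put
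$$\mathcal K=\{F\in\mathcal C^m:\ \partial^\gamma F\ge0\text{ for all multi-indices }\gamma\text{ of order }|\gamma|=m\}.$$
A node set is a set of $n=\dim\Pi_{m-1}$ points on which interpolation from $\Pi_{m-1}$ is uniquely solvable. It is admissible if there are constants $\alpha_\gamma>0$ and random vectors $Y_\gamma$ such that
$$T(F-L_{\mathbf x}F)=\sum_{|\gamma|=m}\alpha_\gamma E[\partial^\gamma F(Y_\gamma)]\qquad\text{for all }F\in\mathcal C^m. \tag{4}$$
Admissible random sets are defined as before. The right side of (4) is modelled on the multivariate zero-bias identity of [GR2].

**Theorem 6.** *Let $d\ge2$ and $m\ge2$, and suppose that $T$ does not vanish identically on $\Pi_{m-1}$. Then an admissible random set exists. An admissible deterministic set exists if and only if, for some $A,C<\infty$,*
$$T(F)\ge-C\max_{|x|\le A}|F(x)|\qquad\text{for all }F\in\mathcal K. \tag{5}$$
*In particular, one exists whenever $X$ is bounded.*

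In the excluded case, $T(L_{\mathbf x}F)=0$ for every node set, so the choice of nodes is irrelevant. We do not claim uniqueness of the laws of the $Y_\gamma$.

## 2. Preliminaries

Until Section 6 we take $d=1$. We use standard facts about divided differences; see [dB]. For distinct nodes, the Hermite–Genocchi formula states that
$$k!\,F[y_0,\dots,y_k]=E\,F^{(k)}\Big(\sum_i\lambda_iy_i\Big), \tag{6}$$
where $(\lambda_0,\dots,\lambda_k)$ is uniform on the standard simplex. For unit spacing we also have
$$k!\,F[u,u+1,\dots,u+k]=E\,F^{(k)}(u+V_k), \tag{7}$$
where $V_k=U_1+\dots+U_k$ and the $U_i$ are independent and uniform on $[0,1]$. For $k\ge1$, both formulas hold whenever $F^{(k-1)}$ is locally Lipschitz. We apply them with
$$\varphi_t^{(m-1)}=\mathbf 1_{\{x>t\}},\quad \psi_t^{(m-1)}=-\mathbf 1_{\{x\le t\}},\quad
\varphi_t^{(m-2)}=(x-t)_+,\quad \psi_t^{(m-2)}=(t-x)_+, \tag{8}$$
the last two for $m\ge2$.

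The functions $S_\pm$ are locally bounded and right-continuous, by (1) and dominated convergence. Their difference is the polynomial
$$\ell(t):=S_+(t)-S_-(t)=\frac{T\big((x-t)^{m-1}\big)}{(m-1)!}.$$
For $t\ge0$,
$$|S_+(t)|,\ |S_-(-t)|\ \le\ h(t):=E\big[|B(X)||X|^{m-1}\mathbf 1_{\{|X|\ge t\}}\big]. \tag{9}$$
The function $h$ is nonincreasing, left-continuous and integrable on $[0,\infty)$.

Since $\varphi_t-\psi_t\in\Pi_{m-1}$, the Peano kernel has two expressions:
$$K_{\mathbf x}(t):=S_+(t)-T(L_{\mathbf x}\varphi_t)=S_-(t)-T(L_{\mathbf x}\psi_t).$$
It is locally bounded and right-continuous. Moreover,
$$K_{\mathbf x}=S_+\text{ on }[\max\mathbf x,\infty),\qquad K_{\mathbf x}=S_-\text{ on }(-\infty,\min\mathbf x), \tag{10}$$
so it is integrable.

**Lemma 7 (Peano).** *If $F\in C^{m-1}$ and $F^{(m-1)}$ is Lipschitz, then*
$$T(F-L_{\mathbf x}F)=\int K_{\mathbf x}(t)F^{(m)}(t)\,dt. \tag{11}$$
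*The set $\mathbf x$ is admissible if and only if $K_{\mathbf x}\ge0$ and $K_{\mathbf x}\not\equiv0$. In that case $\alpha=\int K_{\mathbf x}$ and $Y$ has density $K_{\mathbf x}/\alpha$.*

*Proof.* Taylor's formula at $0$ reads
$$F(x)=P(x)+\int_0^\infty\varphi_t(x)F^{(m)}(t)\,dt+\int_{-\infty}^0\psi_t(x)F^{(m)}(t)\,dt, \tag{12}$$
with $P\in\Pi_{m-1}$. Apply $T-T\circ L_{\mathbf x}$ and use Fubini's theorem, which is justified by (1). This gives (11).

Every $f\in C_c(\mathbb R)$ is the $m$-th derivative of a member of $\mathcal C^m$. Hence (2) holds exactly when $K_{\mathbf x}(t)\,dt=\alpha P(Y\in dt)$. Right-continuity turns almost-everywhere statements into pointwise ones. ∎

In particular, (2) extends automatically to Döbler's test class, in which $F^{(m-1)}$ is only Lipschitz. Also, (10) shows that **(Tail) is necessary in Theorem 1**.

## 3. Two distant nodes

Assume (Tail) and (Mom). We prove (3). The idea is that two distant nodes can contribute a nonnegative term to the kernel, and that this term grows linearly in $R$ on $[-A,A]$.

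**Choice of $q$.** The function
$$(z_1,\dots,z_{m-2})\longmapsto T\Big(\prod_i(x-z_i)\Big)$$
is affine in each variable. If $T(x^j)\neq0$ for some $j\le m-3$, it is nonconstant, and therefore unbounded below. Otherwise it equals the constant $T(x^{m-2})<0$. By continuity, it is negative at some point with distinct coordinates. For $m=2$ we have $q=1$. This step uses only (Mom).

**The interpolation formula.** Let $L^0$ be interpolation at the $z_i$, with $L^0=0$ if $m=2$. Let $L_R$ be interpolation at the nodes in (3). Put $g_F(s)=F[z_1,\dots,z_{m-2},s]$, so that $F-L^0F=q\,g_F$ away from the $z_i$. Comparing values at the nodes gives
$$L_RF(x)=L^0F(x)+q(x)\,\frac{(R+x)g_F(R)+(R-x)g_F(-R)}{2R}.$$
Consequently,
$$T(F-L_RF)=T(F-L^0F)+a_R\,g_F(R)+b_R\,g_F(-R), \tag{13}$$
where
$$a_R=\frac\kappa2-\frac{T(xq)}{2R},\qquad b_R=\frac\kappa2+\frac{T(xq)}{2R}.$$
We have $M\ge|T(xq)|$ and $M\ge2A\kappa$. The bound on $R$ in (3) therefore gives $a_R,b_R\ge\kappa/4$ and $R>10(m-1)A$.

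By (6),
$$(m-2)!\,g_F(s)=E\,F^{(m-2)}(W_s), \tag{14}$$
where $W_s$ is a random convex combination of $z_1,\dots,z_{m-2},s$ whose weights each have mean $1/(m-1)$. In particular,
$$EW_R\ge \frac R{m-1}-A,\qquad EW_{-R}\le-\frac R{m-1}+A. \tag{15}$$
By (8), both $g_{\varphi_t}$ and $g_{\psi_t}$ are nonnegative.

**Positivity of the kernel $K$.** If $t>A$, then $L^0\varphi_t=0$, and (13) gives $K(t)\ge S_+(t)\ge0$. If $t<-A$, then $L^0\psi_t=0$, and (13) gives $K(t)\ge S_-(t)\ge0$.

If $|t|\le A$, then (14) and (15) give
$$0\le(m-2)!\,g_{\varphi_t}(s)\le|s|+2A,\qquad (m-2)!\,g_{\varphi_t}(R)\ge\frac R{m-1}-2A.$$
The first bound implies $(m-2)!\,|T(\varphi_t-L^0\varphi_t)|\le M$. Hence
$$(m-2)!\,K(t)\ge-M+\frac\kappa4\Big(\frac R{m-1}-2A\Big)>-M+\frac{5M}4-\frac M4=0.$$
Lemma 7 now proves (3). ∎

## 4. The case in which (Mom) fails

In this section $T$ vanishes on $\Pi_{m-3}$, and
$$\ell(t)=e-ct,\qquad e=\frac{T(x^{m-1})}{(m-1)!},\qquad c=\frac{T(x^{m-2})}{(m-2)!}\ge0.$$
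For $m=1$, we set $c=0$, omit all terms multiplied by $c$, and read $\ell(\cdot)$ as the constant $e$.

List the nodes in any order as $y_1,\dots,y_m$, and let $\bar y$ be the mean of $y_1,\dots,y_{m-1}$. When $T$ is applied to Newton's form of $L_{\mathbf x}F$, only the last two terms survive:
$$T(L_{\mathbf x}F)=c\,(m-2)!\,F[y_1,\dots,y_{m-1}]+\ell(\bar y)\,(m-1)!\,F[y_1,\dots,y_m]. \tag{16}$$

### 4.1 Necessity

Order the nodes increasingly. By (6), (8) and (16), one of the following holds.

- If $\ell(\bar y)\ge0$, then $T(L_{\mathbf x}\varphi_t)\ge0$ for all $t$. Hence $K_{\mathbf x}\le S_+$ on $\mathbb R$.
- If $\ell(\bar y)<0$, then $T(L_{\mathbf x}\psi_t)\ge0$ for all $t$. Hence $K_{\mathbf x}\le S_-$ on $\mathbb R$.

Thus an admissible deterministic set forces (Pos).

For an admissible random set, put $\theta=P(\ell(\bar y)\ge0)$. For $0\le f\in C_c(\mathbb R)$,
$$0\le\alpha E f(Y)=E_{\mathbf x}\int fK_{\mathbf x}\le\int fS_\theta.$$
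By right-continuity, $S_\theta\ge0$ everywhere. This completes the proof of necessity in Theorems 1 and 4.

### 4.2 Distant blocks of nodes

For $R>0$, consider the **left block** $\{u,u+1,\dots,u+m-1\}$ with $u=-R-m+1$. Apply (16) with $y_m=u$, so that $\bar y\le-R$. By (7),
$$T(L_{\mathbf x}\psi_t)=c\,E(t-u-1-V_{m-2})_+-\ell(\bar y)P(u+V_{m-1}\le t). \tag{17}$$
For $t<-R$ we have $(t-u-1-V_{m-2})_+\le m\mathbf 1_{\{u+V_{m-1}\le t\}}$. Since $\ell$ is nonincreasing, (17) and (10) give
$$\ell(-R)\ge cm\ \Longrightarrow\ K_{\mathbf x}\ge S_-\text{ on }(-\infty,-R),\quad K_{\mathbf x}=S_+\text{ on }[-R,\infty). \tag{18}$$

For the **right block** $\{R,\dots,R+m-1\}$, take $y_m=R+m-1$, so that $\bar y\ge R$. Then
$$T(L_{\mathbf x}\varphi_t)=c\,E(R+V_{m-2}-t)_++\ell(\bar y)P(R+V_{m-1}>t). \tag{19}$$
For $t\ge R$ we have $(R+V_{m-2}-t)_+\le m\mathbf 1_{\{R+V_{m-1}>t\}}$. Hence
$$\ell(R)\le-cm\ \Longrightarrow\ K_{\mathbf x}=S_-\text{ on }(-\infty,R),\quad K_{\mathbf x}\ge S_+\text{ on }[R,\infty). \tag{20}$$

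### 4.3 Sufficiency

Suppose that $S_\theta\ge0$. If $c=0$, replace $\theta$ by $1$ when $e\ge0$, and by $0$ when $e<0$. This can only increase $S_\theta=S_-+\theta\ell$.

There is now $R_0>0$ such that, for all $R\ge R_0$, the hypothesis of (18) holds if $\theta>0$, and the hypothesis of (20) holds if $\theta<1$.

We claim that $S_\theta\not\equiv0$. Otherwise $S_+=(1-\theta)\ell$ and $S_-=-\theta\ell$. By (9), this forces $\ell\equiv0$ and $S_\pm\equiv0$. Then $T$ vanishes on $\Pi_{m-1}$, and by (12) on all of $\mathcal C^m$. This contradicts (1). We may therefore enlarge $R_0$ so that
$$\int_{-R_0}^{R_0}S_\theta>0. \tag{21}$$

**Deterministic nodes.** Under (Pos) we may take $\theta\in\{0,1\}$. Assume (Tail) and let $R>\max(R_0,A)$. Use the left block if $\theta=1$, and the right block if $\theta=0$. By (18) or (20), its kernel is nonnegative and equals $S_\theta$ on $(-R_0,R_0)$. By (21), the block is admissible. **This completes the proof of Theorem 1.** ∎

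**Random nodes.** We no longer assume (Tail). If $\ell\equiv0$, every node set has kernel $S_\theta$ and is admissible. Otherwise, after enlarging $R_0$, there is $\delta>0$ such that for $t\ge R_0$,
$$-(1-\theta)\ell(t)\ge\delta(1+ct)\ \text{ if }\theta<1,\qquad \theta\ell(-t)\ge\delta(1+ct)\ \text{ if }\theta>0.$$
Choose a random $R\ge R_0$ with
$$P(R\ge t)=\min\Big\{1,\frac{h(t)}{\delta(1+ct)}\Big\}\qquad(t>R_0).$$
Since $h$ is integrable, $E[R+cR^2]<\infty$. Independently of $R$, take the left block with probability $\theta$, and the right block otherwise.

By (17) and (19), $K_{\mathbf x}$ differs from the integrable function $S_-\mathbf 1_{(-\infty,0)}+S_+\mathbf 1_{[0,\infty)}$ only for $|t|\le R+m$, and there by $O(1+cR)$. Thus $E_{\mathbf x}\int|K_{\mathbf x}|<\infty$, and we may average (11).

Let $\bar K=E_{\mathbf x}K_{\mathbf x}$. On $(-R_0,R_0)$ it equals $S_\theta$. For almost every $t>R_0$, (18) and (20) give
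$$\bar K(t)\ge S_+(t)-(1-\theta)\ell(t)P(R\ge t),\qquad
\bar K(-t)\ge S_-(-t)+\theta\ell(-t)P(R\ge t).$$
The first lower bound equals $S_\theta(t)$ if $\theta=1$ or $P(R\ge t)=1$. Otherwise it is at least $S_+(t)+h(t)\ge0$. The second equals $S_\theta(-t)$ if $\theta=0$ or $P(R\ge t)=1$. Otherwise it is at least $S_-(-t)+h(t)\ge0$.

So $\bar K\ge0$ almost everywhere, and $\int\bar K>0$ by (21). This proves Theorem 4 when (Mom) fails. The case in which (Mom) holds is treated in Section 6.

## 5. Local corrections and parity

**Proof of Theorem 3.** Clearly statement 3 implies statement 2.

Assume statement 2, with $I\subset[-A,A]$. Taking $F=0$ shows that $c_F=0$ whenever $F|_I=0$. Let $0\le f\in C_c((A,\infty))$ and put $F=\int f(t)\varphi_t\,dt$. Then $F^{(m)}=f$ and $F|_I=0$, so
$$\int fS_+=T(F)=\alpha Ef(Y)\ge0.$$
Hence $S_+\ge0$ on $(A,\infty)$. The same argument with $\psi_t$ gives $S_-\ge0$ on $(-\infty,-A)$. This is (Tail).

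Now assume (Tail), take $x_0,\dots,x_m$ as in the theorem, and put $\mathbf x=\{x_1,\dots,x_m\}$. Define
$$c_F=T(L_{\mathbf x}F)-\lambda F[x_0,\dots,x_m].$$
Then $T(F)-c_F=\int(K_{\mathbf x}+\lambda N)F^{(m)}$, where $N(t)=\varphi_t[x_0,\dots,x_m]$ is a B-spline. It is nonnegative on $\mathbb R$, and continuous and strictly positive on $(x_0,x_m)$.

By (10), $K_{\mathbf x}\ge0$ on $(-\infty,\min(x_1,-A))$ and on $[x_m,\infty)$. For $\max(x_{m-1},A)<t<x_m$, there is a constant $w$ with
$$K_{\mathbf x}(t)=S_+(t)-w\,\varphi_t(x_m),\qquad N(t)=\frac{\varphi_t(x_m)}{\prod_{i<m}(x_m-x_i)}.$$
So $K_{\mathbf x}/N$ is bounded below on that interval. The remaining $t$ lie in a compact subset of $(x_0,x_m)$, where $K_{\mathbf x}/N$ is bounded. For large $\lambda$, the function $K_{\mathbf x}+\lambda N$ is therefore nonnegative with positive integral. Normalizing it gives the density of $Y$. ∎

**Proof of Corollary 5.** We first show that (Mom) or (Pos) holds. Suppose that (Mom) fails. Let $L^\xi$ be interpolation at $\xi_1,\dots,\xi_k$, with $L^\xi=0$ if $k=0$. Away from these nodes,
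$$B(x)(\varphi_t-L^\xi\varphi_t)(x)=B(x)\prod_i(x-\xi_i)\cdot\varphi_t[\xi_1,\dots,\xi_k,x]\ge0,$$
because $\varphi_t^{(k)}\ge0$. At the nodes the left side is zero. Hence $S_+(t)\ge T(L^\xi\varphi_t)$.

The right side is zero if $k=0$ or $k\le m-2$. If $k=m-1\ge1$, it equals $T(x^{m-2})\,\varphi_t[\xi_1,\dots,\xi_k]\ge0$. Thus (Pos) holds. Theorem 4 now gives statement 1.

By Theorems 1 and 3, it remains to decide when (Tail) holds. For large $t$ we have $S_+(t)\ge0$. For sufficiently negative $t$,
$$S_-(t)=\frac{(-1)^{m-k}}{(m-1)!}\,E\big[|B(X)|(t-X)^{m-1}\mathbf 1_{\{X\le t\}}\big].$$
If $m-k$ is even, this is nonnegative. If $m-k$ is odd, it is nonnegative for all sufficiently negative $t$ exactly when $B(X)\mathbf 1_{\{X<a\}}=0$ almost surely for some $a$. ∎

## 6. Random distant nodes and higher dimensions

We prove Theorem 6 and the remaining case of Theorem 4 together. So either the hypotheses of Theorem 6 hold, or $d=1$ and (Mom) holds.

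Condition (5) is necessary for deterministic nodes, because (4) gives $T(F)\ge T(L_{\mathbf x}F)$ on $\mathcal K$. We turn to the existence statements.

### Step 1. Choice of the nodes

Let $d\ge2$. Products $Q=p_1\cdots p_{m-1}$ of affine functions span $\Pi_{m-1}$. Thus $T(Q)$ is a nonzero polynomial in their coefficients, and is nonzero on a dense open set. We can therefore choose $Q$ so that:

- $T(Q)\ne0$;
- the gradients $\nabla p_i$ are pairwise linearly independent;
- $\nabla p_1$ has both a positive and a negative coordinate.

The orthant $(0,\infty)^d$ meets $(\nabla p_1)^\perp$ in a nonempty relatively open set. Choose $v$ in this set with $\langle\nabla p_i,v\rangle\ne0$ for all $i\ge2$. For any base point $o\in\mathbb R^d$,
$$Q(o+sv)=\lambda(o)\prod_{i=1}^{m-2}(s-z_i),$$
where
$$\lambda(o)=p_1(o)\prod_{i\ge2}\langle\nabla p_i,v\rangle,\qquad z_i=-\frac{p_{i+1}(o)}{\langle\nabla p_{i+1},v\rangle}.$$
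The inequality $\lambda(o)T(Q)<0$ defines an open half-space. The $z_i$ are distinct for $o$ outside finitely many hyperplanes. Fix $o$ satisfying both requirements, and put $q_0=Q/\lambda(o)$. Then $\kappa:=-T(q_0)>0$.

Change coordinates by $x_i\mapsto(x_i-o_i)/v_i$. This multiplies each $\partial^\gamma$ by a positive constant, so it preserves all hypotheses and conclusions. Our line becomes the diagonal $\Lambda=\{s\mathbf 1:s\in\mathbb R\}$, where $\mathbf 1=(1,\dots,1)$, and
$$q_0(s\mathbf 1)=q(s):=\prod_i(s-z_i).$$

Let $\mathcal W$ be the space of polynomials in $\Pi_{m-1}$ that vanish on $\Lambda$. It has dimension $n-m$. A member of $\mathcal W$ that vanishes on $\{Q=0\}$ is divisible by every $p_i$. It is therefore a constant multiple of $Q$, and hence zero, since $Q\notin\mathcal W$. So $\{Q=0\}$ contains $n-m$ points whose evaluations form a basis of the dual of $\mathcal W$. These points lie off $\Lambda$.

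A polynomial in $\Pi_{m-1}$ is uniquely specified by its values at these points and its restriction to $\Lambda$. The values are arbitrary, and the restriction is an arbitrary polynomial of degree at most $m-1$.

Let $\mathbf z$ consist of these $n-m$ points and the points $z_i\mathbf 1$. Then $q_0$ vanishes on $\mathbf z$, and $\mathbf z\cup\{-R\mathbf 1,R\mathbf 1\}$ is a node set for all large $R$. Write $L_R$ for its interpolation operator. Define two further members of $\Pi_{m-1}$:

- $q_1$ vanishes on $\mathbf z$ and satisfies $q_1(s\mathbf 1)=sq(s)$;
- $L^0F$ agrees with $F$ on $\mathbf z$, and its restriction to $\Lambda$ has degree at most $m-3$.

Put $f(s)=F(s\mathbf 1)$ and $g_F(s)=f[z_1,\dots,z_{m-2},s]$. Comparing values at the nodes gives
$$L_RF=L^0F+\frac{(Rq_0+q_1)\,g_F(R)+(Rq_0-q_1)\,g_F(-R)}{2R}.$$
Thus (13) holds, with $T(q_1)$ in place of $T(xq)$. In particular, $a_R,b_R\to\kappa/2$ as $R\to\infty$.

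For $d=1$, Section 3 supplies the same objects, with $q_0=q$ and $q_1=xq$.

### Step 2. The distant nodes dominate

Fix $A\ge1$ with $\mathbf z\subset[-A,A]^d$. If (5) is assumed, take $A$ large enough for (5) as well. The constants in this step do not depend on $F$, unless indicated.

Let $F\in\mathcal K$. Subtracting its Taylor polynomial of degree $m-1$ at $0$ changes neither $F-L_RF$ nor membership in $\mathcal K$. So assume that this polynomial is zero. For $s\ge0$, put
$$D(s)=f^{(m-1)}(s)-f^{(m-1)}(-s)
=\sum_{|\gamma|=m-1}\frac{(m-1)!}{\gamma!}\big(\partial^\gamma F(s\mathbf 1)-\partial^\gamma F(-s\mathbf 1)\big).$$
For $|\gamma|=m-1$, the function $\partial^\gamma F$ vanishes at $0$ and is nondecreasing in each variable. Hence $D$ is nonnegative and nondecreasing, and
$$|\partial^\gamma F(y)|\le\partial^\gamma F(s\mathbf 1)-\partial^\gamma F(-s\mathbf 1)\qquad(|y|\le s).$$
Taylor's formula with remainder of order $m-1$ now gives
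$$|F(x)|\le|x|^{m-1}D(|x|). \tag{22}$$
In particular, $|T(L^0F)|\le C_1D(A)$ for a constant $C_1$.

The function $u=f^{(m-2)}$ is convex, with $u(0)=u'(0)=0$. Thus $u\ge0$, and for $s\ge0$,
$$u(w)\ge u'(s)(w-s),\qquad u(w)\ge u'(-s)(w+s).$$
Take $R=3ms$ with $s\ge A$. By (15), $EW_R\ge2s$ and $EW_{-R}\le-2s$. Applying (14) to $f$ gives $g_F(\pm R)\ge0$ and
$$(m-2)!\,\big(g_F(R)+g_F(-R)\big)\ge s\,u'(s)-s\,u'(-s)=sD(s).$$
Choose $s_0\ge A$ so that $\kappa/4\le a_R,b_R\le\kappa$ whenever $s\ge s_0$. With $\eta=\kappa/(4(m-2)!)$, formula (13) yields
$$T(F-L_{3ms}F)\ge T(F)-C_1D(A)+\eta\,sD(s)\qquad(s\ge s_0). \tag{23}$$

*Deterministic case.* By (5) and (22), $T(F)\ge-C_2D(A)$ for a constant $C_2$. For a sufficiently large fixed $s$, the right side of (23) is at least $D(A)$.

*Random case.* Let $X'$ have law
$$b^{-1}|B(x)|(1+|x|)^{m-2}\,P(X\in dx),$$
where $b>0$ is the normalizing constant. By (1), $E|X'|^2<\infty$. By (22),
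$$|T(F)|\le b\,E\big[(1+|X'|)D(|X'|)\big].$$
Take $s=C_3(A+|X'|)$ with $C_3\ge s_0$. Then
$$sD(s)\ge\frac{C_3}2\Big(D(A)+(1+|X'|)D(|X'|)\Big).$$
For large $C_3$, the expectation of the right side of (23) is therefore at least $D(A)$. The required expectations exist for every $F\in\mathcal C^m$, because (14) gives $|g_F(\pm R)|\le C_F(1+R^2)$, and $ER^2<\infty$.

In either case, define $\mathcal E(F)=E_{\mathbf x}T(F-L_RF)$ on $\mathcal C^m$. This linear functional vanishes on $\Pi_{m-1}$ and is nonnegative on $\mathcal K$. Also, $\mathcal E(x^\gamma)>0$ for $|\gamma|=m$, since then $f(s)=s^m$ and $D(A)>0$.

### Step 3. Representation by measures

Let $\Gamma=\{\gamma:|\gamma|=m\}$. The map $F\mapsto(\partial^\gamma F)_{\gamma\in\Gamma}$ sends $\mathcal C^m$ into $C_b(\mathbb R^d\times\Gamma)$ and has kernel $\Pi_{m-1}$. Its image contains the constant $1$, which comes from $(x_1+\dots+x_d)^m/m!$.

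Hence $\mathcal E$ defines a positive functional on the image. By the Hahn–Banach theorem, it extends to a positive functional $\tilde{\mathcal E}$ on $C_b(\mathbb R^d\times\Gamma)$. By the Riesz theorem, the restriction of $\tilde{\mathcal E}$ to compactly supported functions is given by finite positive measures $(\nu_\gamma)_{\gamma\in\Gamma}$.

It remains to exclude loss of mass at infinity. Choose linearly independent vectors $v_1,\dots,v_d\in[1,\infty)^d$. Choose $\rho_k\in C^m(\mathbb R)$ vanishing on $[-k,k]$, with $0\le\rho_k^{(m)}\le1$, and with $\rho_k^{(m)}=1$ outside $[-k-1,k+1]$. Put
$$F_k(x)=\sum_{j=1}^d\rho_k(\langle v_j,x\rangle).$$
Then $F_k\in\mathcal K$, and all its derivatives of order $m$ are at least $1$ outside the compact set $J_k=\{x:\max_j|\langle v_j,x\rangle|\le k+1\}$.

The functions $F_k$ eventually vanish on any given compact set. Uniformly in $k$, we have $|F_k(x)|\le C|x|^m$ and $|g_{F_k}(\pm R)|\le CR^2$. Thus (13) and dominated convergence give $\mathcal E(F_k)\to0$.

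Take $\chi_k\in C_c(\mathbb R^d)$ with $\mathbf 1_{J_k}\le\chi_k\le1$. Then
$$0\le\tilde{\mathcal E}(1-\chi_k)\le\mathcal E(F_k)\to0.$$
It follows that $\tilde{\mathcal E}(G)=\lim_k\tilde{\mathcal E}(\chi_kG)$ for every bounded continuous $G$. Therefore
$$\mathcal E(F)=\sum_{\gamma\in\Gamma}\int\partial^\gamma F\,d\nu_\gamma\qquad(F\in\mathcal C^m).$$
Finally, $\alpha_\gamma:=\nu_\gamma(\mathbb R^d)=\mathcal E(x^\gamma/\gamma!)>0$. Taking $Y_\gamma\sim\nu_\gamma/\alpha_\gamma$ completes the proofs of Theorems 4 and 6. ∎

## 7. Sharpness and an extension

In this section $d=1$.

**Dependence on the law of $X$ is unavoidable.** Suppose that corrections $P_F\in\Pi_{m-1}$, independent of $X$, give (2) for every point mass $X=x$ with $B(x)\ne0$. Taking $F(x)=x^m$ gives $B(x)(x^m-P_F(x))\ge0$ for all $x$. A monic polynomial of degree $m$ has $k\le m$ sign changes, with $k\equiv m\pmod2$. So $B$ satisfies Döbler's hypothesis after a change at finitely many points.

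**Corollary 2 needs $m\ge3$.** Let $X$ be uniform on $\{-1,0,1\}$ and let $B(x)=9-12x^2$. Then
$$T(F)=-F(-1)+3F(0)-F(1),$$
so $T(1)=1$ and (Mom) fails for $m\le2$. For $m=1$, we have $S_+(\tfrac12)=-1$ and $S_-(\tfrac12)=-2$. For $m=2$, we have $S_+(\tfrac12)=S_-(-\tfrac12)=-\tfrac12$. Thus (Pos) fails, and no admissible set exists. For every $m\ge3$, one does.

**Theorem 3 needs $m+1$ values in general.** Choose a finitely supported $X$ and a function $B$ so that $T$ is a forward difference of order $m+1$. Then (Tail) holds and $T$ vanishes on $\Pi_m$. A correction $\sum_{i=1}^m w_iF(x_i)$ must vanish on $\Pi_{m-1}$, and hence is zero. Taking $F=x^m$ then gives $\alpha=0$.

**Differential operators.** Theorems 1, 3 and 4 also hold for any nonzero functional on $\mathcal C^m$ of the form
$$T(F)=\sum_{j=0}^{m-1}E\big[B_j(X)F^{(j)}(X)\big],\qquad E\big[|B_j(X)|(1+|X|^{m-j})\big]<\infty,$$
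with the conventions (8) and with $M$ changed as below. Formula (12) may be differentiated $j\le m-1$ times, so Lemma 7 still holds. The proofs require three substitutions.

1. In (9), use $h(t)=\sum_jE[|B_j(X)||X|^{m-1-j}\mathbf 1_{\{|X|\ge t\}}]$.
2. In (3), let $M$ be the maximum of $|T(xq)|$, $2A\kappa$ and $(m-2)!\sup_{|t|\le A}|T(\varphi_t-L^0\varphi_t)|$.
3. In Section 6, use $|F^{(j)}(x)|\le|x|^{m-1-j}D(|x|)$, and define $X'$ with the weight $\sum_j|B_j(x)|(1+|x|)^{m-2-j}$.

This gives necessary and sufficient conditions for the operators of [D, Theorem 3.9], where sign-change and parity conditions are imposed on each $B_j$ separately.
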